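\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{exs}{\begin{trivlist}\item[]{\bf Examples:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbf C}
\newcommand{\HH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\bV}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\tC}{\tilde C}
\newcommand{\alt}[1]{^{\langle #1\rangle}}
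\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Polyvector fields and Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $M$ be the moduli space of stable rank two bundles with fixed determinant of odd degree on a curve $C$ of genus $g\ge2$. It is a Fano manifold of dimension $3g-3$, with no holomorphic vector fields \cite{NR} and a great many anticanonical sections. This paper describes the polyvector fields of all the degrees in between.

A cotangent vector to $M$ is a Higgs field $\Phi\in H^0(C,\g\otimes K)$, where $\g$ is the adjoint bundle. In \cite{H} Hitchin attached to each $x\in C$ the trivector field
$$\sigma_x(\Phi_1,\Phi_2,\Phi_3)=\operatorname{tr}\big(\Phi_1(x)[\Phi_2(x),\Phi_3(x)]\big).$$
His main theorem, valid for any coprime rank and degree, is that $H^0(M,\Lambda^2T)=0$ for $g>4$. The fields $\sigma_x$ are invariant under the group $\Gamma$ of line bundles of order two, and the last section of \cite{H}, which concerns rank two, leaves open whether they generate all invariant polyvector fields. We take up three questions:
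\begin{itemize}
\item What is $H^0(M,\Lambda^kT)$ for an arbitrary $k$?
\item What relations do the $\sigma_x$ satisfy?
\item Do they generate the invariant algebra?
\end{itemize}

Our answer to the first holds for every curve and every degree, and includes the higher cohomology. It therefore gives the whole Hochschild cohomology of $M$ as a representation of $\Gamma$. Each $\eta\in\Gamma$ defines a character of $\Gamma$ by the Weil pairing. It also defines a double cover $\tC$ with involution $\iota$, and a Prym variety with theta line bundle $\Xi$. Put $p=3g-3-k$. We consider a variety $X_\eta$ of pairs $(L,D)$, with $L$ in a translate of the Prym variety and $D$ in the symmetric product $\tC^{(p)}$, and on it the line bundle $\cL=\Xi_L^2\otimes\Xi_{L(\iota D-D)}$. Theorem \ref{main} states that the $\eta$-eigenspace is
$$H^q(M,\Lambda^kT)_\eta\cong \big(H^{p-q}(X_\eta,\cL)^-\big)^*,$$
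where the minus sign denotes the anti-invariant part under $\iota$. For $q=0$ and $g\ge3$ the invariant part gives the polyvector fields on the moduli space $M_0$ of stable bundles with trivial determinant.

From this formula we deduce the following.
\begin{itemize}
\item If $g\ge3$ and $k\le 2g-3$, then $H^0(M,\Lambda^kT)=0$ unless $3$ divides $k$ (Theorem \ref{van}).
\item For all $r\le g-2$, the products of $r$ trivectors span the dual of the space of tricanonical forms on $C^{(r)}$. Below the top degree all relations follow from quadratic ones (Theorem \ref{rel}).
\item $H^0(M,\Lambda^{3g-4}T)$ has dimension $(4^g-1)(g-1)3^{g-2}$, and the invariant part of $H^0(M,\Lambda^{3g-5}T)$ has dimension at least $(g-1)(3^{g-2}(g-9)+1)/2$ (Theorem \ref{gen}).
\end{itemize}
Since $3g-5$ is not a multiple of three, the third question has a negative answer for \emph{every} curve of genus $g\ge9$. On $M_0$ the answer is negative for every curve of genus $g\ge3$. We do not decide it for $M$ when $C$ is a general curve with $3\le g\le8$, and our method is special to rank two.

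The case $p=0$ of the formula is known. It is the duality between the level four Verlinde spaces and third order theta functions on Prym varieties, proved by Oxbury and Pauly \cite{OP} for a general curve and by Ramanan for all curves; see \cite{PR} and also \cite{B}. Baier, Bolognesi, Martens and Pauly \cite{BBMP} have studied these spaces through the conformal embedding $\mathfrak{so}_3\subset\mathfrak{sl}_3$ and its twisted forms, and we use the same embedding. We regard a polyvector field as a family of level four conformal blocks with $p$ marked points, and compare it with theta functions by means of free fermions. The main work is to control the comparison when the points collide. Collisions of two or three points are treated by hand, and Teleman's Borel--Weil--Bott theorem \cite{T1} then shows that the others cannot contribute.

\section{Polyvector fields as conformal blocks}
Throughout, $0\le k\le 3g-3$ and $p=3g-3-k$. For $d=0,1$ let $\cM_d$ be the stack of all rank two bundles with a fixed determinant of degree $d$. The line bundle $\cD=\det R\Gamma(C,\g)^{-1}$ has level four. It is anticanonical on the stable locus, so there $\Lambda^kT\cong\cD\otimes\Lambda^pT^*$.

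For a vector bundle $V$ on a curve, let $V\alt p$ be the skew-symmetric part of the direct image of $V^{\boxtimes p}$ on the $p$th symmetric product. It is a vector bundle, with $R\Gamma(V\alt p)=\Lambda^pR\Gamma(V)$. For a line bundle $L$, the fibre of $L\alt p$ at $D$ is $\det H^0(L|_D)$, and $K\alt p$ is the canonical bundle $\omega$ of the symmetric product. We write $L^{(p)}$ for the symmetric part, so that $(V\otimes L)\alt p=V\alt p\otimes L^{(p)}$.

Put $\cR=(\g\otimes K)\alt p$ on $\cM_d\times C^{(p)}$, and let $\cF_d$ be the derived direct image of $\cD\otimes\cR$ on $C^{(p)}$. The group $\Gamma$ acts on $\cF_d$.

\begin{prp}\label{stack}
{\rm (i)} The complex $\cF_d$ is perfect. The cohomology of its derived fibre at $\sum n_jy_j$, with the $y_j$ distinct, lies in degrees from $0$ to $\sum\lfloor n_j/3\rfloor$.

{\rm (ii)} The rank of $\cF_0\oplus\cF_1$ is $3^{g-1}(2^{2g+p}+2(-1)^p)$.

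{\rm (iii)} $H^q(M,\Lambda^kT)=\HH^q(C^{(p)},\cF_1)$. If $g\ge3$ then $H^0(M_0,\Lambda^kT)=\HH^0(C^{(p)},\cF_0)$.
\end{prp}
\begin{prf}
1. By \cite[\S1]{TW}, the total direct image of $\cD\otimes\g^{\boxtimes p}$ on $C^p$ is coherent. Both it and the cohomology of the fibres are computed on an open substack of finite type. Hence $\cF_d$ is perfect, with fibre $R\Gamma(\cM_d,\cD\otimes\cR_D)$ at $D$.

Teleman's theorem \cite{T1} at level four says that, for distinct points $y_j$, the bundle $\cD\otimes\bigotimes_j\Sym^{2i_j}E_{y_j}$ on $\cM_0$ has cohomology only in degree $\sum\lfloor(2i_j+1)/6\rfloor$. Here $E$ is the universal bundle. By the Hecke correspondence, replacing $\cM_0$ by $\cM_1$ amounts to inserting $\Sym^4E$ at a further point, so the same holds on $\cM_1$. At $D=\sum n_jy_j$ the bundle $\cR_D$ is filtered by such tensor products with $i_j\le n_j$. This proves (i).

2. At a reduced divisor the Verlinde formula gives the dimension
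$$\sum_{j=1}^5(-1)^{d(j-1)}\left(\frac{3}{\sin^2(j\pi/6)}\right)^{g-1}\left(\frac{\sin(j\pi/2)}{\sin(j\pi/6)}\right)^p,$$
and adding the cases $d=0,1$ gives (ii).

3. The group $\HH^q(C^{(p)},\cF_d)$ is the cohomology on $\cM_d$ of $\mathcal G=\cD\otimes\Lambda^pR\Gamma(\g\otimes K)$. Consider the Harder--Narasimhan stratum on which the graded adjoint bundle is $A\oplus\cO\oplus A^{-1}$ with $\deg A=\ell>0$. Its normal bundle is $N=H^1(A^{-1})$. By \cite{T2}, \cite[\S1]{TW}, the cohomology with supports in this stratum vanishes if
$$\mathcal G\otimes\det N\otimes\Sym N\otimes\Sym\big((R\Gamma(A)[1])^*\big)$$
has no part of weight zero at the split bundles, where $\C^*$ acts on $A$ with weight one. Now $\cD$ has weight $-2\ell$. The weights of $\Lambda^pR\Gamma(\g\otimes K)$ are at most $h^0(AK)=g-1+\ell$, because $H^1(AK)=0$. The line $\det N$ has weight $-(g-1+\ell)$, and the other factors have no positive weights. So all weights are negative, and we may restrict to the semistable locus. For $d=1$ this is the first assertion. The second is Hartogs' theorem, since the non-stable locus of $\cM_0$ has codimension $g-1$.
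\end{prf}

\section{Orthogonal bundles and double covers}
\subsection{Pfaffians}\label{pf}
We recall the free fermion construction. Let $U$ be a vector bundle on $C$ with a nondegenerate symmetric form taking values in $K$. Choose $z\in C$, and let $\cH$ be the space of sections of $U$ over the punctured formal disc at $z$, with the residue form. It has two maximal isotropic subspaces: the space $\cH_+$ of sections regular at $z$, and $\cH_-=H^0(C-z,U)$. Let $\bS$ be the irreducible Clifford module of $\cH$ generated by a vacuum vector $1$ with $\cH_+1=0$. The \emph{Pfaffian line} is $\Pf(U)=\bS/\cH_-\bS$, and we put $\theta(U)=[1]$.

The following facts are standard \cite[\S4]{BD}, \cite{LS}. These lines form a line bundle in families, and are multiplicative for orthogonal sums. We have $\Pf(U)^2=\det R\Gamma(U)^{-1}$, and the automorphism $-1$ acts on $\Pf(U)$ by $(-1)^{h^0(U)}$. The section $\theta(U)$ is non-zero exactly when $h^0(U)=0$. If $U=V\oplus V^*K$, then $\Pf(U)=\det R\Gamma(V)^{-1}$ and $\theta(U)$ is the determinant section, taken to be zero if $\chi(V)\ne0$.

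Take distinct points $x_1,\dots,x_p\in C-z$ and covectors $\phi_i\in U^*_{x_i}$. Choose sections $s_i$ of $U(x_i-\sum_{j\ne i}x_j)$ over $C-z$ with $\operatorname{Res}_{x_i}(s_i,\cdot)=\phi_i$. For $v\in\bS$ put
$$\Psi(v)(\phi_1,\dots,\phi_p)=[s_1\cdots s_pv]\in\Pf(U).$$
By the residue theorem different $s_i$ anticommute. Two choices of $s_i$ differ by an element of $\cH_-$ which anticommutes with the other $s_j$. So $\Psi(v)$ is well defined and skew-symmetric. We write $\Psi=\Psi(1)$. One may replace $z$ by any non-empty finite set, and enlarging the set changes neither $\Pf(U)$ nor $\Psi$. Thus neither depends on $z$. We need three properties.

\medskip\noindent
(a) \emph{$\Psi$ extends to a section of $\Pf(U)\otimes U^{\boxtimes p}$ on $C^p$ with at most simple poles on the diagonals. Up to sign, the residue is the inverse of the form times the section $\Psi$ for the other $p-2$ points.}

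Indeed, the linear form $h\mapsto[s_1\cdots s_{p-1}h1]$ kills $\cH_+$ and the sections of $U(-\sum_{i<p}x_i)$ over $C-z$. By Serre duality it is the residue pairing with a global section of $U(\sum_{i<p}x_i)$. Taking $h=s_p$ gives the values of this section, and taking $h\in\cH_-$ gives its residues.

\medskip\noindent
(b) \emph{Suppose the $\phi_i$ are non-zero and isotropic, and let $U'$ be the orthogonal Hecke modification of $U$ along them. There is an isomorphism $\Pf(U')\cong\Pf(U)$, defined in families, taking $\theta(U')$ to $\Psi(\phi_1,\dots,\phi_p)$.}

Here we choose $s_i$ so that $(s_i,s_i)$ is regular at $x_i$, and $U'$ is generated near $x_i$ by $s_i$ and the sections killed by $\phi_i$. The map $v\mapsto[s_1\cdots s_pv]$ then kills $\cH'_-\bS$. It is non-zero: if $h_j\in\cH_-$ satisfy $s_ih_j+h_js_i=\delta_{ij}$, it takes $h_p\cdots h_1v$ to $[v]$.

\medskip\noindent
(c) \emph{If $U=U_1\oplus U_2$ and all $\phi_i$ lie in $U_1^*$, then $\Psi_U=\Psi_{U_1}\theta(U_2)$.} This is clear from the definition.

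\subsection{Prym varieties}\label{prym}
For $\eta\in\Gamma$ let $\pi:\tC\to C$ be the corresponding \'etale double cover, with involution $\iota$. Let $\cP$ be the stack of line bundles $L$ on $\tC$ with an isomorphism $\Nm L\cong K$. Then $\pi_*L$ has a $K$-valued quadratic form, and we put $\Xi_L=\Pf(\pi_*L)$ and $\theta(L)=\theta(\pi_*L)$.

If $\eta\neq0$, the automorphism group of $L$ is $\pm1$, and $\cP$ has two components, distinguished by the parity of $h^0(L)$ \cite{Mu}. If $\eta=0$, then $\tC=C\sqcup C$ and $L=(N,KN^{-1})$. In this case $\Xi_L=\det R\Gamma(N)^{-1}$, the automorphism group is $\C^*$, and the components are indexed by $m=\chi(N)$. The coarse space of each component is a torsor under a principally polarized abelian variety $(P,\xi)$, of dimension $g-1$ or $g$ respectively, and $\Xi$ has class $\xi$. There is just one component $\cP^+$ on which $\theta$ is not identically zero.

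Since $\pi_*\iota^*L=\pi_*L$, the involution $L\mapsto\iota^*L$ lifts to $\Xi$ and preserves $\theta$. Its fixed points are the $\pi^*\kappa$, with $\kappa$ a theta characteristic. There it acts on $\pi_*L=\kappa\oplus\kappa\eta$ by $\diag(1,-1)$, and so on $\Xi$ by $(-1)^{h^0(\kappa\eta)}$. By the holomorphic Lefschetz formula, $\iota$ acts trivially on the sections of $\Xi^2$ over any component which it preserves. For $\eta=0$, $m=0$ its trace on $H^0(\Xi^3)$ is $1$.

For $D\in\tC^{(p)}$ put $L_D=L(\iota D-D)$, and define on $\cP\times\tC^{(p)}$
$$\cL=\Xi_L^2\otimes\Xi_{L_D}.$$
Let $X_\eta$ be the union of the coarse spaces of those components on which automorphisms act trivially on $\cL$. For $\eta\ne0$ the condition is $L_D\in\cP^+$. For $\eta=0$ we obtain the varieties
$$X_{a,b}=\operatorname{Pic}^{g-1+m}(C)\times C^{(a)}\times C^{(b)},\qquad a+b=p,\quad a-b=3m.$$
The involution $(L,D)\mapsto(\iota^*L,\iota D)$ acts on $X_\eta$ and on $\cL$. We denote its eigenspaces by $\pm$.

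Let $\cV$ be the direct image of $\cL$ on $\tC^{(p)}$. It is a vector bundle of rank $3^{\dim P}$ on the components which occur, and zero on the others. Put $\cE=\cE_\eta=\cV^*\otimes\omega$. Serre duality gives, $\iota$-equivariantly,
\begin{equation}\label{serre}
H^q(\tC^{(p)},\cE)\cong H^{p-q}(X_\eta,\cL)^*.
\end{equation}

We need a form of Fay's identity. Let $Z\subset\tC^{(p)}$ be the divisor of those $D$ which contain a fibre of $\pi$. For $U=\pi_*L$, the component of $\Psi$ in $L^{\boxtimes p}$ is by (a) a section $\psi$ of $\Xi_L\otimes L\alt p(Z)$. On the components where $L_D\in\cP^+$ we claim that there is an isomorphism
\begin{equation}\label{fay}
\Xi_{L_D}\cong\Xi_L\otimes L\alt p(Z),\qquad \theta(L_D)\mapsto\psi.
\end{equation}
By (b) the two sections have the same divisor away from $Z$ and the discriminant. The first contains no component of these two divisors, so we must show the same for $\psi$. Along $Z$ this follows from (a). For the discriminant take $L=L_0(D-\iota D)$, where $h^0(L_0)=0$ and $D=\sum x_i$ is general. As a function of its first variable alone, $\psi$ is a non-zero section of $L_0(x_1-\iota x_1)$. This bundle has only one section up to scale, and is independent of $x_2$. So for general $x_2$ on the same component of $\tC$ as $x_1$, the zero of $\psi$ at $x_2$ is simple, as required.

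The isomorphism (\ref{fay}) is $\iota$-equivariant, because both sections are invariant. For $\eta=0$ the two line bundles in (\ref{fay}) are isomorphic on every component, by the usual exact sequences for determinants. On the $X_{a,b}$ with $a\ne b$, which $\iota$ exchanges in pairs, we choose the isomorphism equivariantly.

Finally, fix a component of $X_\eta$. Let $Y$ be the variety of triples $(\beta_1,\beta_2,\beta_3)$ of line bundles on $\tC$, with trivial norms and trivial product, such that $L\beta_2,L\beta_3\in\cP^+$ for $(L,D)$ in that component. It is a torsor under $P\times P$, and automatically $L_D\beta_1\in\cP^+$. For fixed $D$, the theorem of the square makes
\begin{equation}\label{triple}
\theta(L_D\beta_1)\,\theta(L\beta_2)\,\theta(L\beta_3)
\end{equation}
a non-zero element of $\cV_D$, up to scale. The set of divisors of these sections is stable under translation by points of order three, and the theta group acts irreducibly on $\cV_D$. Hence \emph{the sections {\rm(\ref{triple})} span $\cV_D$ for every $D$}.

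\subsection{The construction}\label{con}
Now take $U=\g\otimes\pi_*L$ over $\cM_d\times\cP$. The Picard functor of $\cM_d$ is the constant group $\mathbf Z$ \cite{BH}, and for fixed $L$ we have $\Pf(U)^2\cong\cD^2$. So $\Pf(U)$ is the product of $\cD$ and a line bundle on $\cP$. To find the latter we evaluate at $\g=\cO(dz)\oplus\cO\oplus\cO(-dz)$, which gives $\Xi^3\otimes(\det(\pi_*L)_z)^d$. The identification $\det(\pi_*L)_z\cong K_z$ changes sign when $L$ is replaced by $\iota^*L$. Hence
\begin{equation}\label{seesaw}
\Pf(\g\otimes\pi_*L)\cong\cD\boxtimes\Xi^3,
\end{equation}
and the actions of $\iota$ on the two sides differ by $(-1)^d$. An isomorphism with this property is unique up to an $\iota$-invariant locally constant function on $\cP$.

The actions of $\Gamma$ on the two sides differ by the Weil character $\langle\cdot,\eta\rangle$. To see this, take $\alpha\ne0$ in $\Gamma$ and choose $\alpha'\in\Gamma$ with $\langle\alpha,\alpha'\rangle=(-1)^d$. Then $\alpha\oplus\alpha'\oplus\alpha\alpha'$ is the adjoint bundle of a fixed point of $\alpha$ in $\cM_d$, and $\alpha$ acts on it by $\diag(1,-1,-1)$. This acts trivially on $\cD$. Its sign on $\Pf(U)$ is given by the parity of $h^0(\alpha'\otimes\pi_*L)+h^0(\alpha\alpha'\otimes\pi_*L)$, and so is $\langle\alpha,\eta\rangle$ by \cite{Mu}.

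Put $\tilde\cR=(\pi^*(\g\otimes K))\alt p$. By (a), (\ref{fay}) and (\ref{seesaw}), the component of $\Psi$ in $(\pi^*\g\otimes L)^{\boxtimes p}$ is a section of
$$\cD\otimes\Xi^3\otimes(\pi^*\g\otimes L)\alt p(Z)=\cD\otimes\tilde\cR\otimes\cL\otimes\omega^{-1}$$
on $\cM_d\times X_\eta$. Equivalently it is a map $\cE\to\cD\otimes\tilde\cR$ on $\cM_d\times\tC^{(p)}$. Take the direct image under the finite flat map $\nu:\tC^{(p)}\to C^{(p)}$, and compose with the trace
$$\nu_*\tilde\cR=(\pi_*\pi^*(\g\otimes K))\alt p\longrightarrow\cR.$$
Doing this for all $\eta$ and both $d$, we obtain
$$\rho:\bigoplus_{\eta\in\Gamma}\nu_*\cE_\eta\longrightarrow\cF_0\oplus\cF_1.$$
Both $\Psi$ and the trace are invariant under $\iota$ and $\Gamma$. Therefore $\rho$ takes the $(-1)^d$-eigenspace of $\iota$ in $\nu_*\cE_\eta$ to the $\eta$-eigenspace of $\cF_d$. A different choice of (\ref{seesaw}) only composes $\rho$ with an automorphism of its source.

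\section{A duality theorem}
\subsection{A local calculation}
Let $V=\C^3$, with its standard quadratic form. Regard $V\oplus V^*$ as a trivial bundle on the $t$-line, and let $Q_n$ be the fibre of $(V\oplus V^*)\alt n$ at the divisor $n\cdot0$. It is a module for $\mathfrak{sl}_3[t]$. Identifying $V^*$ with $V$ and adding gives $V\oplus V^*\to V$. This induces a trace map from $Q_n$ to the corresponding fibre of $V\alt n$.

\begin{prp}\label{local}
If all $n_j\le3$, the kernel of the trace on $\bigotimes_jQ_{n_j}$ contains no non-zero submodule for $\bigoplus_j\mathfrak{sl}_3[t]$.
\end{prp}
\begin{prf}
1. Consider
$$\Sym^n(V[t]\oplus V^*[t])=\big((V\oplus V^*)^{\otimes n}\otimes\C[t_1,\dots,t_n]\big)^{S_n}.$$
Let $N$ be the subspace generated from the part of degree zero in $t$ by $\mathfrak{sl}_3[t]$ and by multiplication by symmetric polynomials. We show that $N$ is the whole space for $n\le3$. Let $e_i,f_i$ be dual bases. The space is a sum over monomials $\mu$ of degree $n$ in these letters, and the coefficient of $\mu$ is a polynomial symmetric in the variables attached to each letter.

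Suppose $\mu$ contains no pair $e_if_i$. Its letters have weights $\pm\epsilon_i$ with distinct $i$. The vectors $(\pm\epsilon_i,1)$ are linearly independent, since $\pm1\pm1\pm1\ne0$. So the diagonal currents, together with the power sums in all the variables, give multiplication by the power sums in the variables of each letter. The whole summand of $\mu$ therefore lies in $N$.

For $n=2$, apply $E_{ij}t^l$ to $\varphi\, e_j(x)f_i(y)$, where $i\ne j$ and $\varphi\in\C[x,y]$. We find that $x^l\varphi\,e_if_i-y^l\varphi\,e_jf_j\in N$. Taking $l=0,1$ gives $(x-y)\varphi\,e_if_i\in N$. Every polynomial is symmetric modulo $x-y$, so this case is done.

For $n=3$ we may assume by symmetry that $\mu=e_1e_if_i$. Applying $E_{32}t^l$ to $\varphi\,e_1(w)e_2(x)f_3(y)$ gives in the same way $(x-y)\varphi\,e_1e_3f_3\in N$. Modulo $x-y$, the diagonal currents multiply $e_1e_3f_3$ by $w^l$, and the power sums multiply it by $w^l+2x^l$. Hence its summand lies in $N$, and likewise that of $e_1e_2f_2$. Applying $E_{31}$ to the summand of $e_1e_1f_3$ now gives that of $e_1e_1f_1$.

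2. We have $Q_n=((V\oplus V^*)^{\otimes n}\otimes A_n)^{\rm sgn}$, where $A_n$ is the coinvariant algebra of $S_n$. This algebra satisfies Poincar\'e duality, and its top degree is the sign representation. So $Q_n^*$ is the space of step 1 modulo symmetric polynomials of positive degree, and it is generated in degree zero over $\mathfrak{sl}_3[t]$. Dually, the subspace of $Q_n$ killed by $t\,\mathfrak{sl}_3[t]$ is the top degree part, which is $\Sym^n(V\oplus V^*)$.

A non-zero submodule of $\bigotimes Q_{n_j}$ therefore contains a highest weight vector of $\bigotimes\Sym^{n_j}(V\oplus V^*)$. The $\mathfrak{sl}_3$-module $\Sym^n(V\oplus V^*)$ is multiplicity-free, with highest weight vectors $e_1^af_3^b(\sum e_if_i)^c$, $a+b+2c=n$. On it the trace is induced by the algebra homomorphism $\Sym(V\oplus V^*)\to\Sym V$, which kills none of these.
\end{prf}

\subsection{Injectivity}
\begin{prp}\label{inj}
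If all multiplicities of $D\in C^{(p)}$ are at most three, then $\rho$ is injective on the fibre at $D$.
\end{prp}
\begin{prf}
1. Different $\eta$ go to different eigenspaces, so fix $\eta$. Choose $z\notin D$, a coordinate $t$ at $z$, and a point $z'$ above $z$. Apply Section \ref{pf} to $U=V\otimes\pi_*L$. A formal trivialization of $L$ at $z'$ identifies $\cH$ with $V((t))\oplus V^*((t))dt$. The affine algebra of $\mathfrak{sl}_3$ acts on $\bS$ at level one, and the vacuum generates the basic representation $\bV$. A change of trivialization commutes with this action and fixes the vacuum, so it acts trivially on $\bV$.

An element $\gamma\in SL_3((t))$ defines a bundle $V_\gamma$ on $\tC$, by regluing the trivial bundle by $\gamma$ at $z'$ and by its inverse transpose at $\iota z'$. It has trivial determinant and a symmetric duality $\iota^*V_\gamma\cong V_\gamma^*$. By Heinloth's uniformization theorem \cite{He} for the special unitary group of $\tC/C$, every such bundle arises in this way. The orthogonal bundle $\pi_*(V_\gamma\otimes L)$ has the same $\cH$ and $\cH_-$ as $U$, and its vacuum is $v_\gamma=\gamma1\in\bV$. So its section $\Psi$ is $\Psi(v_\gamma)$.

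For $\gamma\in SO_3((t))$, the bundle $V_\gamma$ is $\pi^*\g$ for a point of $\cM_0\sqcup\cM_1$, and $v_\gamma$ identifies $\Pf(\g\otimes\pi_*L)$ with $\Xi^3$. We may take this identification to be (\ref{seesaw}). Indeed, for $\gamma=\diag(t^d,1,t^{-d})$ in a hyperbolic basis it is the one used there, and the two components of the affine Grassmannian of $SO_3$ carry no non-constant functions.

The embedding $\mathfrak{so}_3\subset\mathfrak{sl}_3$ is conformal, and under it $\bV$ is the sum of the two irreducible level four modules of spin $0$ and spin $2$ \cite[Ch.~17]{DMS}. They are generated by the two vectors $v_\gamma$ just mentioned. Hence \emph{$\bV$ is spanned by the $v_\gamma$ with $\gamma\in SO_3((t))$}. In particular each $v\in\bV$ gives, near $\nu^{-1}(D)$, a map
$$\Psi(v):\cE\longrightarrow\tilde R=(V\otimes\pi^*K)\alt p.$$

2. These maps are jointly injective at every point of $\nu^{-1}(D)$. For we may take $V_\gamma=\beta_1\oplus\beta_2\oplus\beta_3$ with $\beta\in Y$. By (c) and (\ref{fay}), one component of $\Psi(v_\gamma)$ is then the section (\ref{triple}), and these sections span the fibre of $\cV$. So finitely many of the $\Psi(v)$ embed $\cE$ as a subbundle of a sum of copies of $\tilde R$. They are therefore jointly injective on $(\nu_*\cE)_D$ as well.

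3. Let $\mathfrak k$ be the Lie algebra of regular maps $u:\tC-\pi^{-1}(z)\to\mathfrak{sl}_3$ with $u(\iota x)=-u(x)^T$. By the residue theorem the central extension splits over $\mathfrak k$, so $\mathfrak k$ acts on $\bS$. It preserves $\cH_-$ and is perfect, so it acts trivially on the line $\bS/\cH_-\bS$. Commuting $u$ past $s_1\cdots s_p$ gives
$$\Psi(uv)=u\Psi(v),$$
where on the right $u$ acts on $\tilde R$ in the natural way.

Now let $\lambda\in(\nu_*\cE)_D$ be non-zero, and write $D=\sum n_jy_j$. The vectors $\Psi(v)\lambda$, $v\in\bV$, form a non-zero $\mathfrak k$-submodule of $(\nu_*\tilde R)_D=\bigotimes Q_{n_j}$. Since $C-z$ is affine, $\mathfrak k$ has the same image in the endomorphisms of this space as $\bigoplus_j\mathfrak{sl}_3[t]$. By Proposition \ref{local}, some $\Psi(v)\lambda$ has non-zero trace. By step 1 we can take $v=v_\gamma$ with $\gamma\in SO_3((t))$. That trace is then the value of $\rho(\lambda)$ at a point of $\cM_0\sqcup\cM_1$.
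\end{prf}

\subsection{The isomorphism}
\begin{thm}\label{main}
Let $C$ be any curve of genus $g\ge2$, let $0\le k\le3g-3$ and put $p=3g-3-k$. For every $q$ and every $\eta\in\Gamma$,
$$H^q(M,\Lambda^kT)_\eta\cong\big(H^{p-q}(X_\eta,\cL)^-\big)^*.$$
If $g\ge3$, then also $H^0(M_0,\Lambda^kT)_\eta\cong(H^p(X_\eta,\cL)^+)^*$.
\end{thm}
\begin{prf}
By Proposition \ref{stack}(iii) and (\ref{serre}), it is enough to show that $\rho$ is a quasi-isomorphism. For $\eta\ne0$ the rank of $\nu_*\cE_\eta$ is $2^p3^{g-1}$. For $\eta=0$ it is
$$3^g\sum_{3\mid 2a-p}\binom pa=3^{g-1}(2^p+2(-1)^p).$$
The total agrees with Proposition \ref{stack}(ii). By Proposition \ref{inj}, $\rho$ is therefore a quasi-isomorphism over the reduced divisors.

Suppose the cone of $\rho$ is non-zero. Take a component of its support, of codimension $c\ge1$, and a general point $D=\sum n_jy_j$ of it. Then
$$c\ge\sum(n_j-1).$$
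Over the local ring of this component, the cone is represented by a minimal free complex with non-zero cohomology of finite length. By the acyclicity lemma \cite{PS}, such a complex has length at least $c$. Put $h=\sum\lfloor n_j/3\rfloor$. By Proposition \ref{stack}(i) the terms of the complex lie in degrees from $-1$ to $h$, so $c\le h+1$.

If some $n_j\ge4$, then $\sum(n_j-1)\ge h+2$, a contradiction. If all $n_j\le3$, Proposition \ref{inj} shows that there is no term of degree $-1$. Then $2h\le c\le h$, so $c=0$, again a contradiction.
\end{prf}

\section{Vanishing in low degrees}
\subsection{Symmetric products}
The invariant polyvector fields correspond to $\eta=0$. Since $\iota$ exchanges $X_{a,b}$ and $X_{b,a}$, each component with $a>b$ contributes its whole cohomology in Theorem \ref{main}. For these components the Jacobian can be eliminated.

\begin{prp}\label{sym}
Let $a-b=3m>0$ and $r=g-1-m-b$, so that $k=3r+b$. Then
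$$H^{p-q}(X_{a,b},\cL)\cong H^{b-q}\big(C^{(r)}\times C^{(b)},(\omega^3\boxtimes\omega^2)(-2Z)\big),$$
where $Z$ is the incidence divisor. The group is zero if $r<0$.
\end{prp}
\begin{prf}
Write $D=(A,B)$ and use $N'=N(B)$ as the variable on the Jacobian $J$, with a chosen Poincar\'e bundle. Then
$$\cL=\det R\Gamma(N')^{-3}\otimes (N')\alt a\otimes((N')\alt b)^2.$$
The direct image along $C^{(a)}$ replaces $(N')\alt a$ by $\Lambda^aR\Gamma(N')$.

Represent $R\Gamma(N')$ by a map of vector bundles $W_0\to W_1$ on $J$, of ranks $w_0,w_1$, so $w_0-w_1=m+b$. On the bundle of one-dimensional quotients of $W_1$, the zero scheme of $W_0\to\cO(1)$ is $C^{(r)}$, mapping to $J$ by $f(G)=K(-G)$. It has the expected dimension, or is empty if $r<0$. So the Koszul complex with terms $\Lambda^jW_0\otimes\cO(a-j)$ resolves $\cO(a)|_{C^{(r)}}$. Since $a-j\ge2m-w_1>-w_1$, these terms have no higher direct images, and hence
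$$Rf_*\cO(a)=\Lambda^aR\Gamma(N')[a].$$
On $C^{(r)}$ the Poincar\'e bundle becomes $K(-G)\otimes\cO(1)$. The total power of $\cO(1)$ which appears is $-3(m+b)+2b+a=0$. What remains is $\det R\Gamma(K(-G))^{-3}\otimes(K(-G)\alt b)^2$, which is the stated bundle.
\end{prf}

\subsection{The range of vanishing}
\begin{thm}\label{van}
Let $g\ge3$ and $k\le2g-3$. Then $H^0(M,\Lambda^kT)=0$ if $3\nmid k$, and $H^0(M,\Lambda^kT)\cong H^0(C^{(r)},\omega^3)^*$ if $k=3r$. The same holds on $M_0$ for $k\le2g-4$.
\end{thm}
\begin{prf}
We have $p\ge g$. The components $X_{p,0}$ and $X_{0,p}$ give the stated answer by Proposition \ref{sym}. It remains to examine $H^0(\cE)$ for $\eta\ne0$, and for $X_{a,b}$ with $a\ge b\ge1$.

1. Choose the universal bundles $\beta_i$ algebraically trivial along $Y$. The line bundle $\Xi_{L\beta_1}\Xi_{L\beta_2}\Xi_{L\beta_3}\Xi_L^{-3}$ is the pull-back of a bundle $\cA$ on $Y$. Its class is $\xi_1+\xi_2+\xi_3$, where $\xi_i$ is the pull-back of $\xi$ by $\beta_i$. By (\ref{fay}), pairing a section of $\cE$ with (\ref{triple}) gives a section of $\cA\otimes(\pi^*K\otimes\beta_1)\alt p$ on $Y\times\tC^{(p)}$. This map is injective, since the sections (\ref{triple}) span.

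Let $Y_0\subset Y$ be the locus where $H^0(\tC,\beta_1^{-1})\ne0$, and put $p'=2g-2-p\le g-2$. Outside $Y_0$,
$$\cA\otimes\Lambda^pH^0(\pi^*K\otimes\beta_1)=\cA'\otimes\Lambda^{p'}H^1(\beta_1^{-1}),$$
where $\cA'=\cA\otimes\det R\Gamma(\pi^*K\otimes\beta_1)$.

If $\eta\ne0$ and $p'<0$, our section vanishes. If $\eta=0$, then $\beta_1=(\beta,\beta^{-1})$ with $\deg\beta=2m$, and we use only the summand $\Lambda^aH^0(K\beta)\otimes\Lambda^bH^0(K\beta^{-1})$. The complementary degrees are $a'=g-1+2m-a$ and $b'=g-1-2m-b=a'-m$. If $b'<0$ this summand is generically zero, and again the section vanishes. So we assume that these numbers are non-negative. Let $S'$ be $\tC^{(p')}$ or $C^{(a')}\times C^{(b')}$ respectively.

2. Let $\cK$ be the derived direct image of $(\beta_1^{-1})^{(p')}$ under $Y\times S'\to Y$. Outside $Y_0$ it is the above exterior power of $H^1(\beta_1^{-1})$, placed in degree $p'$. Thus $H^0(\cE)$ injects into $\HH^{p'}(Y-Y_0,\cA'\otimes\cK)$.

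The class of $\cA'$ is $-\xi_1+\xi_2+\xi_3$. Since $\beta_1=(\beta_2\beta_3)^{-1}$, this is up to sign the class of the Poincar\'e bundle on $P\times P$, so it is nondegenerate of index $\dim P$. Any line bundle in this class has cohomology only in degree $\dim P>p'$. Projecting $Y\times S'$ to $S'$, we obtain $\HH^{p'}(Y,\cA'\otimes\cK)=0$. Hence there is an injection
\begin{equation}\label{supp}
H^0(\cE)\hookrightarrow\HH^{p'+1}_{Y_0}(Y,\cA'\otimes\cK).
\end{equation}

3. Let $c$ be the codimension of $Y_0$. If $\cK$ is locally a complex of vector bundles starting in degree $i$, then its cohomology with supports in $Y_0$ vanishes below degree $c+i$.
\begin{itemize}
\item For $\eta=0$, $m>0$, we have $c=g-2m$ and $i=a'$, so $c+i=p'+b+1\ge p'+2$.
\item For $\eta=0$, $m=0$, we have $c=g\ge p'+2$.
\item For $\eta\ne0$, we have $c=g-1$, which is at least $p'+2$ when $p>g$.
\end{itemize}
In all these cases $H^0(\cE)=0$.

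4. There remains $\eta\ne0$, $p=g$, where $c=p'+1$. We show that $\iota$ acts trivially on $H^0(\cE)$, so that nothing is contributed to $M$. Here $Y_0=\{\beta_1=\cO\}$. Near $Y_0$ the complex $\cK$ starts with a line bundle $\cK^0$, whose fibre on $Y_0$ is $H^0(\beta_1^{-1})^{\otimes p'}$. Since $p'\ge1$, the components of the first differential generate the ideal of $Y_0$. So the right hand side of (\ref{supp}) is
$$H^0(Y_0,\cA'\otimes\cK^0\otimes\det T_0P).$$
The map (\ref{supp}) intertwines $\iota$ with $(\beta_1,\beta_2,\beta_3)\mapsto(\iota^*\beta_1,\iota^*\beta_3,\iota^*\beta_2)$. This involution fixes the connected variety $Y_0$ pointwise, so it acts by a sign. We compute the sign at a point $(\cO,\pi^*\alpha,\pi^*\alpha)$ of $Y_0$, with $\alpha\in\Gamma$. It is $+1$ on $\cK^0$. It is $+1$ on $\cA=\Xi^2_{L\pi^*\alpha}\Xi_L^{-2}$, as we see by taking $L=\pi^*\kappa$. It is $(-1)^{g-1}$ on each of $\det R\Gamma(\pi^*K)$ and $\det T_0P$. The product is $+1$.
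\end{prf}

\begin{rmk}
The bound $2g-3$ cannot be raised for all curves. Let $C$ be hyperelliptic of genus $g=2a+1$, with double cover $t:C\to\mathbf P^1$, and put $\kappa=t^*\cO(a)$. Then $\prod_{i,j}(t(x_i)-t(y_j))$ is a section of $(\kappa^{(a)}\boxtimes\kappa^{(a)})(-Z)$. Its product with evaluation at $N=\kappa$ is a non-zero section of $\cE$ on $C^{(a)}\times C^{(a)}$. Since $h^0(\kappa)=a+1$, the involution acts on it by $(-1)^{a^2}(-1)^{3(a+1)}=-1$. This gives an additional invariant field of degree $2g-2$ on $M$.
\end{rmk}

\section{Relations and further generators}
\subsection{Relations}
The fields $\sigma_x$ span the image of Hitchin's map $H^1(C,K^{-2})\to H^0(M,\Lambda^3T)$. Let $\Sigma^r$ be the span of the products of $r$ of them, and let $\sigma'_x$ be the derivative of $\sigma_x$ in a local coordinate.

\begin{thm}\label{rel}
The following hold on $M$, and also on $M_0$ if $g\ge3$.

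{\rm (i)} For $r\le g-2$ we have $\Sigma^r\cong H^0(C^{(r)},\omega^3)^*$. In these degrees all relations in the exterior algebra of $H^1(C,K^{-2})$ follow from $\sigma_x\wedge\sigma'_x=0$.

{\rm (ii)} On $M$, the space $\Sigma^{g-1}$ consists of all invariant anticanonical sections. On $M_0$ it has codimension $2^g$ among them.
\end{thm}
\begin{prf}
1. Let $G=y_1+\dots+y_r$ be reduced, $N=K(-G)$ and $p=3(g-1-r)$. Let $s_G$ be the canonical section of $KN^{-1}$. The product of $s_G^{(p)}$ with evaluation at $N$ is a non-zero section $\lambda_G$ of $\cE$ on the component $(p,0)$. The field $\rho(\lambda_G)$ is the component of $\Psi$ in $\cD\otimes\Lambda^pH^0(\g\otimes N)\subset\cD\otimes\Lambda^pT^*$. We claim that it is a non-zero constant times $\sigma_{y_1}\wedge\dots\wedge\sigma_{y_r}$.

The latter is the top exterior power of the evaluation map $T^*\to(\g\otimes K)|_G$. So it too lies in $\cD\otimes\Lambda^pH^0(\g\otimes N)$, which is a line wherever the product is non-zero. Contract both fields with non-zero covectors $\phi_i$ at $p$ distinct points outside $G$. In each case we get, up to a unit, the determinant section of the kernel of $(\phi_i):\g\otimes N\to\C^p$. For $\rho(\lambda_G)$ this is property (b). The ratio of the two fields is thus a unit on the moduli space, and so a constant.

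2. Let $r\le g-2$. Under Serre duality, $\lambda_G$ restricts a class in $H^p(X_{p,0},\cL)$ to $\{N\}\times C^{(p)}$, giving an element of $\Sym^pH^1(N)$, and pairs this with $s_G^p$. Under Proposition \ref{sym} this is evaluation at $G$ on $H^0(C^{(r)},\omega^3)$. These evaluations span the dual space, which is therefore $\Sigma^r$.

The product $\sigma_{y_1}\wedge\dots\wedge\sigma_{y_r}$ and evaluation at $G$ differ by a unit on the complement of the diagonals in $C^r$. Such a unit is constant, because the diagonals are linearly independent in $\operatorname{Pic}(C^r)$. So, up to a constant, $\Lambda^rH^1(K^{-2})\to\Sigma^r$ is dual to the pull-back $H^0(C^{(r)},\omega^3)\to\Lambda^rH^0(K^3)$. The image of the pull-back consists of the skew sections which vanish to order three on each diagonal. For a skew section this means that the first normal derivative vanishes there. The annihilator of the image is thus generated by the elements corresponding to $\sigma_x\wedge\sigma'_x$.

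3. For $r=g-1$ we have $p=0$, and the argument uses only the known duality \cite{PR}, \cite{B}. The invariant sections are dual to $H^0(\Xi^3)^\pm$ on $\operatorname{Pic}^{g-1}(C)$. By step 1, $\Sigma^{g-1}$ is spanned by evaluations at points of the theta divisor. Its annihilator is therefore $(\theta\cdot H^0(\Xi^2))^\pm$. By Section \ref{prym} this has dimension $2^g$ for the plus sign and is zero for the minus sign.
\end{prf}

\subsection{Further generators}
\begin{thm}\label{gen}
For every curve of genus $g\ge2$:

{\rm (i)} $H^0(M,\Lambda^{3g-4}T)_\eta$ has dimension $(g-1)3^{g-2}$ for $\eta\ne0$, and is zero for $\eta=0$;

{\rm (ii)} we have
$$\dim H^0(M,\Lambda^{3g-5}T)^\Gamma-\dim H^1(M,\Lambda^{3g-5}T)^\Gamma=\frac{g-1}{2}\big(3^{g-2}(g-9)+1\big).$$
In particular, for $g\ge9$ the trivector fields $\sigma_x$ do not generate the algebra of invariant polyvector fields.
\end{thm}
\begin{prf}
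For $p=1$ the variety $X_0$ is empty, and for $p=2$ it is $X_{1,1}$. So let $X$ be either $X_\eta$ with $\eta\ne0$, $p=1$, or $X_{1,1}$. Let $S$ be $\tC$ or $C\times C$ respectively, and define $\delta(D)=\cO(\iota D-D)$ on $S$.

1. We first show that $H^0(X,\cL)^-=0$. For general $L$, the bundle $L\alt p(Z)$ on $S$ has just one section. In the first case this says that $h^0(L)=1$. In the second, a section of $(N\boxtimes KN^{-1})(\Delta)$ is determined by its residue on the diagonal $\Delta$. By (\ref{fay}), every section of $\cL$ is therefore $\theta(L_D)$ times a meromorphic section of $\Xi^2$. The differences of points of $\delta(S)$ generate $P$, so $\theta(L_D)$ cannot vanish for all $D$ along a divisor of $L$'s. The meromorphic section is thus holomorphic. Both factors are $\iota$-invariant.

2. Completing the square, $2u^2+(u+v)^2=3(u+v/3)^2+2v^2/3$, in the Grothendieck--Riemann--Roch formula gives
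$$\operatorname{ch}\cV=3^{\dim P}\exp\left(\tfrac23\delta^*\xi\right).$$
In the first case $\delta^*\xi$ has degree $2g-2$, and $\tC$ has genus $2g-1$. Hence $\chi(\cV)=-2(g-1)3^{g-2}$. Since $\iota$ acts freely, the anti-invariant part has half this Euler characteristic. Step 1 and Theorem \ref{main} give (i).

3. In the second case $\delta^*\xi=(g-1)(f_1+f_2)+\Delta$, where $f_1,f_2$ are the classes of the fibres. Its square is $2g(g-1)$, and its product with the canonical class is $4g(g-1)$. Hence
$$\chi(\cV)=3^g(g-1)\left(g-1+\tfrac49g-\tfrac43g\right)=3^{g-2}(g-1)(g-9).$$
The involution exchanges the two factors of $S$. On $\Delta$ we have $L_D=L$, so $\cV$ is there the trivial bundle with fibre $H^0(\Xi^3)$, on which $\iota$ has trace $1$. The holomorphic Lefschetz number is therefore
$$\int_C\frac{1-c_1(K)/2}{1+e^{c_1(K)}}=1-g.$$
The anti-invariant part of the cohomology has Euler characteristic $(\chi(\cV)+g-1)/2$, and step 1 and Theorem \ref{main} give (ii).

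For $g\ge9$ this number is positive. So there is a non-zero invariant field of degree $3g-5$, whereas a product of trivectors has degree divisible by three.
\end{prf}

\begin{exs}
For $g=2$, part (i) gives $\dim H^0(M,\Lambda^2T)=15$, the value which Hitchin found directly on the intersection of two quadrics \cite{H}. Part (ii) gives $-3$, in agreement with $H^0(M,T)=0$ and $\dim H^1(M,T)=3$ \cite{NR}.
\end{exs}

\end{document}
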